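\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A Local Daykin--Frankl Theorem\\ via Needle Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Daykin--Frankl inequality, confirmed in 2026, says that no convex subset of $Q_n$ has a smaller ratio of width to size than $Q_n$ itself. We show that it is a local phenomenon. For odd $n$, it holds whenever each element has at most $n$ neighbours, in any convex subset of a Boolean lattice, geometric lattice or face lattice. The reason is that these posets decompose into log-concave weighted chains whose peaks lie in one antichain. We also obtain sharp bounds for subspace lattices of odd dimension, downsets of given height, measures satisfying the negative lattice condition, and products of chains.
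\end{abstract}

\section{Introduction}

Throughout, $P$ is a finite nonempty poset and $q\ge1$ is an integer. We write $y\lessdot x$ if $x$ covers $y$, and $d^-(x)$, $d^+(x)$ for the numbers of lower and upper covers of $x$. We call:
\begin{itemize}
\item a subset \emph{convex} if it contains everything between any two of its elements,
\item $P$ \emph{ranked} if it has a rank function that grows by one along every cover,
\item a ranked $P$ \emph{$q$-rhombic} if two distinct elements have at most one common lower cover and at most one common upper cover, and whenever $y\lessdot x\lessdot z$, at least $q+1$ elements lie strictly between $y$ and $z$,
\item a weight $\mu:P\to(0,\infty)$ \emph{log-submodular} if $\mu(y)\mu(z)\le\mu(x)\mu(x')$ whenever $y\lessdot x\lessdot z$, $y\lessdot x'\lessdot z$ and $x\ne x'$.
\end{itemize}
``Rhombic'' means $1$-rhombic. The Boolean lattice $Q_n$, all geometric lattices and all face lattices of polytopes are rhombic, and the subspace lattice of $\mathbb F_q^n$ is $q$-rhombic. Convex subsets inherit these properties. The \emph{width} $w(\mu)$ is the largest weight of an antichain, and $w(P)$ is the width for $\mu\equiv1$.

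In 1983, Daykin and Frankl \cite{DF} asked for a proof that every convex $P\subseteq Q_n$ satisfies
\begin{equation}\label{df}
\frac{w(P)}{|P|}\ge\binom{n}{\lfloor n/2\rfloor}2^{-n}.
\end{equation}
Duffus, Howard and Leader \cite{DHL} settled the case of binary downsets and found a Dilworth-type decomposition for downsets. The general case is the subject of Williams' recent note \cite{Wil}. The proof there removes one coordinate at a time. It therefore needs a product structure, and its bound weakens as the ambient dimension grows, however sparse $P$ is.

We show that neither the coordinates nor the ambient dimension matter. For odd $n$, inequality \eqref{df} holds for \emph{every rhombic poset whose Hasse diagram has maximum degree at most $n$}.

This comes from a structure theorem. Geometric lattices need not be Sperner \cite{DG}, and face lattices need not have unimodal rank numbers \cite{Bjo}. Measures obeying the negative lattice condition need not have log-concave rank sequences, contrary to conjectures of Pemantle \cite{Pem}, even under much stronger hypotheses \cite{BBL,KN}. Nevertheless, we prove that each of these objects is a sum of log-concave chains with aligned peaks, and that its width is exactly the sum of the peaks.

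\section{Outline of the Proof}

A \emph{needle} is a function $\nu$ on $P$ that is positive along a maximal chain $x_0\lessdot\dots\lessdot x_\ell$ and zero elsewhere. It is \emph{log-concave} if the sequence $\nu(x_i)$ is. We write $\|\nu\|$ for its total weight.

\begin{theorem}\label{needles}
Every log-submodular weight $\mu$ on a rhombic poset is a finite sum of log-concave needles, such that a single antichain contains a heaviest point of each. Consequently,
$$w(\mu)=\sum_\nu\max\nu .$$
If the poset is a convex subset of $Q_n$, then even $\nu(x_i)/\binom n{|x_i|}$ is log-concave in $i$.
\end{theorem}

For real $t$, let $[t]=(q^t-1)/(q-1)$, read as $t$ if $q=1$. Let $\delta$ be the inverse of $t\mapsto[t]$, and let $\binom nk_q$ be the Gaussian binomial coefficient.

\begin{theorem}\label{local}
Let $n$ be odd and let $P$ be $q$-rhombic. If $\delta(d^-(x))+\delta(d^+(x))\le n$ for all $x\in P$, then
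$$\frac{w(P)}{|P|}\ge\binom{n}{\lfloor n/2\rfloor}_q\Big/\sum_{k=0}^n\binom nk_q .$$
\end{theorem}

For $q=1$, the hypothesis says that degrees are at most $n$, and $Q_n$ gives equality. For a prime power $q$, the theorem covers all convex families of subspaces of $\mathbb F_q^n$, and the whole lattice gives equality. Here oddness is needed, since a two-element chain in the subspace lattice of $\mathbb F_q^2$ has ratio $\frac12<\frac{q+1}{q+3}$. For $q=1$ and even maximum degree $n$, we obtain the constant of $Q_{n+1}$, and we do not know whether that of $Q_n$ is valid.

\begin{theorem}\label{nlc}
Let $n\ge1$, and let $\mu$ be a probability measure on $Q_n$ satisfying the negative lattice condition $\mu(x\cap y)\mu(x\cup y)\le\mu(x)\mu(y)$. Put $j=\lceil n/2\rceil$ and $p=j/(n+1)$. Then
$$w(\mu)\ge\binom njp^j(1-p)^{n-j},$$
and the $p$-biased product measure gives equality.
\end{theorem}

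For odd $n$, this is the constant in \eqref{df}. The theorem applies, for instance, to hard-core and antiferromagnetic Ising models on any graph.

The needles come from a flow. Let each non-minimal $x$ divide its weight among its lower covers, sending $f(x,y)\ge0$ to $y$. The \emph{load} of $y$ is
$$\rho(y)=\frac1{\mu(y)}\sum_xf(x,y).$$
We fix a \emph{balanced} flow, meaning one that minimises $\sum_y\mu(y)\rho(y)^2$. Let $\rho^-(x)=\min_{y\lessdot x}\rho(y)$, which is $\infty$ for minimal $x$. Moving a little flow to a less loaded cover would lower the sum, so
\begin{equation}\label{bal}
f(x,y)>0\quad\Longrightarrow\quad\rho(y)=\rho^-(x).
\end{equation}
In particular, $\rho^-$ is positive, and $\rho$ vanishes exactly at the maximal elements.

All three theorems rest on the following key lemma.

\begin{lemma}\label{key}
Let $\mu$ be a log-submodular weight on a $q$-rhombic poset $P$, and let $v\in P$ be neither minimal nor maximal. There are reals $a,b\ge1$ and a random element $X$ of the same rank as $v$, with $\log a\le\E\log d^-(X)$ and $\log b\le\E\log d^+(X)$, such that
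\begin{equation}\label{curv}
\frac{\rho^-(v)}{\rho(v)}\ge\Big(q+\frac1a\Big)\Big(q+\frac1b\Big).
\end{equation}
If $\mu$ is constant, then moreover
\begin{equation}\label{unw}
\rho(v)\le\frac b{qa+1},\qquad\rho^-(v)\ge\frac{qb+1}a .
\end{equation}
\end{lemma}

If we increase $a$ and $b$ with $b/(qa+1)$ fixed, then $(qb+1)/a$ decreases, so \eqref{unw} remains true ($\star$).

\begin{proof}[Proof of Theorem \ref{needles} via Lemma \ref{key}]
For non-maximal $y$, the numbers $T(y,x)=f(x,y)/(\rho(y)\mu(y))$ sum to $1$ over $x$. On each maximal chain $x_0\lessdot\dots\lessdot x_\ell$, define
$$\nu(x_0)=\mu(x_0)\prod_{i<\ell}T(x_i,x_{i+1}),\qquad\nu(x_{i+1})=\rho(x_i)\nu(x_i),$$
and discard the chains on which $\nu=0$. Let $M$ be the sum of these needles. To evaluate $M(x)$, first sum over the part of the chain above $x$, which contributes a factor $1$. This gives $M(x)=\mu(x)$ for minimal $x$, and otherwise
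$$M(x)=\sum_{y\lessdot x}M(y)\rho(y)T(y,x)=\sum_{y\lessdot x}\frac{M(y)}{\mu(y)}f(x,y).$$
Hence $M=\mu$, by induction on the rank.

If $y\lessdot x$, then $\rho(x)<\rho^-(x)\le\rho(y)$, by \eqref{curv} or because $x$ is maximal. So $\rho$ is strictly decreasing, and the needles are log-concave. The minimal elements of the upset $\{\rho<1\}$ form an antichain, namely $\{x:\rho(x)<1\le\rho^-(x)\}$. Along a needle, \eqref{bal} gives $\rho^-(x_{i+1})=\rho(x_i)$. Thus its first point of load less than $1$, which we call its \emph{peak}, belongs to this antichain. The peak is a heaviest point. As any antichain meets each needle at most once, the formula for $w(\mu)$ follows.

In $Q_n$, if $|v|=k$, then $a\le k$ and $b\le n-k$. The right side of \eqref{curv} is then at least $\binom nk^2/\big(\binom n{k-1}\binom n{k+1}\big)$, which proves the last assertion.
\end{proof}

It now suffices to bound $\|\nu\|/\max\nu$ for one needle at a time. We will use that a product of nonnegative convex functions, all increasing or all decreasing, is convex.

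\begin{proof}[Proof of Theorem \ref{local} via Lemma \ref{key}]
For $t>0$, let $\varphi(t)=\max([n+1-t],0)/[t]$. This function is convex. It decreases strictly from $\infty$ to $0$ on $(0,n+1]$, and $1/\varphi(t)=\varphi(n+1-t)$ for $0<t<n+1$.

Apply Lemma \ref{key} with $\mu\equiv1$. Since $u\mapsto\delta(e^u)$ is increasing and convex, Jensen's inequality gives $\delta(a)+\delta(b)\le n$. By ($\star$), we may assume that $a=[s]$ and $b=[n-s]$ for some real $s$. As $q[s]+1=[s+1]$, the bounds \eqref{unw} become
$$\rho(v)\le\varphi(s+1),\qquad\rho^-(v)\ge\varphi(s).$$
So if we write $\rho(x_i)=\varphi(t_i)$ along a needle, for $0\le i<\ell$, then $t_i\ge t_{i-1}+1$.

Let $x_p$ be the peak and $m=(n+1)/2$. Then $t_{p-1}\le m$ if $p>0$, and $t_p>m$ if $p<\ell$. We can therefore choose $t\in[m,m+1]$ with $t\ge t_{p-1}+1$ if $p>0$ and $t\le t_p$ if $p<\ell$. Now $t_{p+i}\ge t+i$ for $i\ge0$ and $t_{p-i}\le t-i$ for $i\ge1$, whenever these are defined. Hence
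$$\frac{\|\nu\|}{\nu(x_p)}\le1+\sum_{j\ge1}\prod_{i=0}^{j-1}\varphi(t+i)+\sum_{j\ge1}\prod_{i=1}^{j}\varphi(n+1-t+i).$$
The right side is convex in $t$, so it is largest at $t=m$ or $t=m+1$. Both are integers. For integers $0\le k\le n$ we have $\varphi(k+1)=\binom n{k+1}_q/\binom nk_q$, so the right side there equals $\sum_k\binom nk_q\big/\binom n{t-1}_q$. In both cases the denominator is a middle coefficient. Summing over the needles completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nlc}]
If $y\subseteq x\subseteq z$, then $\mu(y)\mu(z)\le\mu(x)\mu(y\cup(z\setminus x))$. Thus the support of $\mu$ is convex, and Theorem \ref{needles} applies to it.

Write the weight of a needle at rank $i$ as $\binom nig_i$, with $g$ log-concave, and let its peak have rank $k$. Put $\lambda_i=i/(n+1-i)$, with $\lambda_{n+1}=\infty$. At the peak, $g_{k+1}/g_k\le\lambda_{k+1}$ and $g_k/g_{k-1}\ge\lambda_k$, where absent terms are $0$. So some $\lambda\in[\lambda_k,\lambda_{k+1}]$ lies between these two ratios. We take $\lambda=\lambda_1$ if $k=0$, and $\lambda=\lambda_n$ if $k=n$. Then $g_i\le g_k\lambda^{i-k}$ for all $i$, whence
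$$\frac{\|\nu\|}{\max\nu}\le\binom nk^{-1}\sum_i\binom ni\lambda^{i-k}.$$
By convexity in $\lambda$, we may assume that $\lambda=\lambda_i$ for some $i\in\{k,k+1\}$ with $1\le i\le n$. Then $\binom nk\lambda^k=\binom ni\lambda^i$, and with $l=n+1-i$,
$$\frac{\max\nu}{\|\nu\|}\ge\binom ni\Big(\frac i{n+1}\Big)^i\Big(\frac l{n+1}\Big)^{n-i}=\frac{n!}{(n+1)^n}\cdot\frac{i^i}{i!}\cdot\frac{l^l}{l!}.$$
The sequence $i^i/i!$ is log-convex, since $(1+1/i)^i$ increases. Hence the bound is smallest at $i=\lceil n/2\rceil$. For the $p$-biased measure, rank $j$ is a heaviest level, and it is a heaviest antichain by the LYM inequality.
\end{proof}

\section{Proof of Key Lemma}

We write $H$ for Shannon entropy, with natural logarithms.

\begin{proof}[Proof of Lemma \ref{key}]
Let $\alpha=\rho^-(v)$ and $\beta=\rho(v)$, both positive and finite. Consider
$$C=\{x:\ \operatorname{rank}x=\operatorname{rank}v,\ \ \rho^-(x)\le\alpha,\ \ \rho(x)\ge\beta\},$$
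which contains $v$. Draw $x\in C$ with probability $\mu(x)/\mu(C)$. Given $x$, choose $Y=y$ with probability $f(x,y)/\mu(x)$, and $Z=z$ with probability $f(z,x)/(\rho(x)\mu(x))$. By \eqref{bal}, we always have $\rho(Y)\le\alpha$ and $\rho^-(Z)\ge\beta$. Summing over $x$ gives
\begin{equation}\label{ends}
\Prob(Y=y)\le\frac{\alpha\mu(y)}{\mu(C)},\qquad\Prob(Z=z)\le\frac{\mu(z)}{\beta\mu(C)}.
\end{equation}

We keep only the two separate laws of $Y$ and $Z$. Among all random chains $Y\lessdot X\lessdot Z$ in $P$ whose ends have these laws, take one of maximum entropy. It has three properties.
\begin{itemize}
\item $X\in C$, because $\rho^-(X)\le\rho(Y)\le\alpha$ and $\rho(X)\ge\rho^-(Z)\ge\beta$.
\item Given $Y$ and $Z$, the element $X$ is uniform among those strictly between them. Otherwise, making it so would raise the entropy.
\item Given $X$, the elements $Y$ and $Z$ are independent, for the same reason.
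\end{itemize}
Define
$$a=e^{H(Y|X)},\qquad b=e^{H(Z|X)},\qquad A=e^{H(X|Z)},\qquad B=e^{H(X|Y)}.$$
Then $a,b\ge1$, $\log a\le\E\log d^-(X)$ and $\log b\le\E\log d^+(X)$. Also,
$$H(X)-H(Y)=\log(B/a),\qquad H(Z)-H(X)=\log(b/A).$$

For a random element $W$, let $h(W)=H(W)+\E\log\mu(W)$. Since $X\in C$, Jensen's inequality gives $h(X)\le\log\mu(C)$. From \eqref{ends}, $h(Y)\ge\log(\mu(C)/\alpha)$ and $h(Z)\ge\log(\beta\mu(C))$. Therefore
$$\log\alpha\ge h(X)-h(Y),\qquad\log\beta\le h(Z)-h(X).$$
For constant $\mu$, this says that $\alpha\ge B/a$ and $\beta\le b/A$.

Let $X'$ be uniform among the elements other than $X$ lying strictly between $Y$ and $Z$. Then $(Y,X',Z)$ has the same law as $(Y,X,Z)$. Log-submodularity gives $\E\log\mu(Y)+\E\log\mu(Z)\le2\,\E\log\mu(X)$. So for general $\mu$,
\begin{equation}\label{ratio}
\frac\alpha\beta\ge e^{2H(X)-H(Y)-H(Z)}=\frac{AB}{ab}.
\end{equation}
It remains to prove that $A\ge qa+1$ and $B\ge qb+1$. Reversing the order exchanges the two claims, so we treat the first.

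Condition on $Z=z$, and indicate this by a subscript. Let $p(x)$ be the law of $X$, and hence of $X'$, and let $p(x,x')$ be their joint law. The pair $(X,X')$ determines $Y$, as its only common lower cover. If distinct $x,x'\lessdot z$ have a common lower cover $y$, let $c(x,x')$ be the number of elements strictly between $y$ and $z$. Then
$$\Prob_z(X=x,\,Y=y)=(c(x,x')-1)\,p(x,x').$$
As $H_z(Y|X)-H_z(X)=H_z(X,Y)-2H_z(X)$, Jensen's inequality yields
\begin{equation}\label{pairs}
H_z(Y|X)-H_z(X)=\E_z\log\frac{p(X)p(X')}{(c(X,X')-1)\,p(X,X')}\le\log\sum\frac{p(x)p(x')}{c(x,x')-1},
\end{equation}
where the sum runs over all such ordered pairs. Since $c\ge q+1$, this sum is at most
$$\frac1q\Big(1-\sum_xp(x)^2\Big)\le\frac1q\big(1-e^{-H_z(X)}\big).$$
Rearranging,
$$H_z(X)\ge\log\big(1+qe^{H_z(Y|X)}\big).$$
The function $\log(1+qe^u)$ is convex, and $H(Y|X,Z)=H(Y|X)$ by conditional independence. Averaging over $z$ therefore gives $A\ge qa+1$.
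\end{proof}

\section{Further Consequences}

For downsets, a bound on the sizes of the sets can replace the bound on degrees. Let $B(t,h)$ be the family of sets of size at most $h$ in $Q_t$.

\begin{theorem}\label{height}
Let $h\ge1$. Among all finite nonempty downsets of sets of size at most $h$, on any ground set, the ratio $w(P)/|P|$ is minimised by $B(t,h)$ for some odd $t\le2h+1$. The minimum is $(1+o(1))/\sqrt{\pi h}$.
\end{theorem}

\begin{proof}
We may assume that $P\ne\{\emptyset\}$. At rank $k$, Lemma \ref{key} has $a\le k$, and by ($\star$) we may take $a=k$. Then \eqref{unw} gives
$$(k+1)\rho(v)+k\le b+k\le k\rho^-(v)+k-1.$$
A needle starts at $x_0=\emptyset$. If we write $\rho(x_k)=(t_k-k)/(k+1)$ for $0\le k<\ell$, the inequality says that $t_k\le t_{k-1}$.

The peak $x_p$ has $p\ge1$, since $\rho(\emptyset)$ is the number of singletons in $P$. We have $t_{p-1}\ge2p-1$, and $t_p<2p+1$ if $p<\ell$. Choose $t\in[2p-1,2p+1]$ with $t\le t_{p-1}$, and with $t\ge t_p$ if $p<\ell$. Then
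$$\frac{\|\nu\|}{\nu(x_p)}\le1+\sum_{j=p+1}^h\prod_{k=p}^{j-1}\frac{\max(t-k,0)}{k+1}+\sum_{j=0}^{p-1}\prod_{k=j}^{p-1}\frac{k+1}{t-k}.$$
This is convex in $t$. At $t=2p\pm1$ it equals $|B(t,h)|/\binom tp$, and $\binom tp$ is the width of $B(t,h)$ by Sperner's theorem. This proves the first claim.

Each of these balls has ratio at least $\binom{2h+1}h2^{-2h-1}\sim1/\sqrt{\pi h}$. Taking $t=2h-h^{2/3}+O(1)$ attains this asymptotically.
\end{proof}

\begin{theorem}
If $P$ is a convex subset of a geometric lattice of rank $r\ge1$, then $w(P)\ge|P|/(3+2\sqrt{\pi r})$.
\end{theorem}

\begin{proof}
View the elements as flats of a matroid. In \eqref{pairs}, the flats strictly between $y$ and $z$ partition $z\setminus y$. So if $c(x,x')=2$, then $z\setminus x$ and $z\setminus x'$ are disjoint. A fixed basis of $z$ meets every such complement. Hence the pairs with $c=2$ form a graph with no clique of size $r+1$.

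For such a graph and any probability vector $p$, the Motzkin--Straus theorem \cite{MS} bounds the sum of $p(x)p(x')$ over ordered adjacent pairs by $1-1/r$. All other pairs have $c-1\ge2$, so the sum in \eqref{pairs} is at most $1-1/(2r)$. Thus $A/a\ge e^{1/(2r)}$, and \eqref{ratio} gives $\rho^-(v)/\rho(v)\ge e^{1/(2r)}$. At distance $j$ from its peak, a needle therefore weighs at most $e^{-j(j-1)/(4r)}\max\nu$. Summing over $j$ on both sides gives $\|\nu\|\le(3+2\sqrt{\pi r})\max\nu$.
\end{proof}

The balls in Theorem \ref{height}, with a top element added, are geometric lattices. So this bound is within a factor $2+o(1)$ of the truth. We have not found the exact constant.

A weight on a ranked poset has the \emph{normalised matching property} if its normalised restrictions to any two consecutive ranks can be coupled along covers.

\begin{corollary}
Let $\mu$ be a log-submodular weight on a rhombic poset, with the normalised matching property. Then the weights $m_k$ of the ranks are log-concave. On a convex subset of $Q_n$, so is $m_k/\binom nk$.
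\end{corollary}

\begin{proof}
The couplings give a flow with load $m_{k+1}/m_k$ throughout rank $k$. It is balanced by the Cauchy--Schwarz inequality, and its needles are proportional to $(m_k)$. Now apply Theorem \ref{needles}.
\end{proof}

\section{Products of Chains}

Products of longer chains are not rhombic. We treat them by a different argument, which reproduces the entire rank distribution.

\begin{theorem}\label{grid}
Let $G_1,\dots,G_n$ be probability distributions, each positive and log-concave on a finite interval of integers. Let $\pi$ be their product and $G$ their convolution. For every convex subset $P$ of the support of $\pi$, there is a random strictly increasing map $r:P\to\mathbb Z$ with
$$\E\,\pi(r^{-1}(t))=\pi(P)\,G(t)\qquad\text{for all }t.$$
\end{theorem}

The fibres of $r$ are antichains, so $P$ contains an antichain of measure at least $\pi(P)\max G$. By Harper's product theorem \cite{Har}, $\max G=w(\pi)$. Thus the Daykin--Frankl inequality holds in every product of chains, with any log-concave weights. This includes \eqref{df} for all $n$.

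\begin{proof}
We give each $x\in P$ a distribution function $t\mapsto F_t(x)$ on $\mathbb Z$, initially that of the point mass at $0$. Let $e_1,\dots,e_n$ be the unit vectors. We arrange that after step $i$:
\begin{itemize}
\item[(a)] $F_{t+1}(x+e_j)\le F_t(x)$ whenever $j\le i$ and $x,x+e_j\in P$,
\item[(b)] the $\pi$-average of $F$ over $P$ is the distribution function of $G_1*\dots*G_i$.
\end{itemize}
After step $n$, take $U$ uniform in $(0,1)$ and set $r(x)=\min\{t:F_t(x)\ge U\}$. By (a) and convexity, $r$ is strictly increasing, and (b) gives the required law.

For step $i$, write $g=G_i$, and let $\langle u\rangle$ be the point of $[0,1]$ nearest to $u$. First convolve the distribution at each point with $g$. This gives (b) and keeps (a) for $j<i$. Next, identify each line of $P$ in direction $i$ with an interval $J$ of integers. On it, replace $F_t(s)$ by $\langle z_t-s\rangle$, where $z_t\in[\min J,\max J+1]$ is chosen to keep the $\pi$-average on the line. We again have distribution functions, and (b) is unaffected.

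In terms of the values before this replacement, the new value at $s$ is
$$\Bigg\langle\frac1{g(s)}\Bigg(\sum_{s'\in J,\ s'\ge s}g(s')F_t(s')-\sum_{s'\in J,\ s'<s}g(s')\big(1-F_t(s')\big)\Bigg)\Bigg\rangle .$$
Suppose that $j<i$ and $x,x+e_j\in P$, with lines $J,J'$ and $x_i=s$. By convexity, the points of $J'$ above $s$ belong to $J$, and the points of $J$ below $s$ belong to $J'$. Passing from $(J,t)$ to $(J',t+1)$ can thus only decrease the first sum and increase the second. So (a) persists for $j<i$.

To obtain (a) for $j=i$, it suffices to show that $z_{t+1}\le z_t+1$. If $g$ has support $[c,d]$, then $R(z)=\sum_sg(s)\langle z-s\rangle$ maps $[c,d+1]$ increasingly onto $[0,1]$. For $z\in[c,d+1]$, define
$$D(R(z))=R(z+1)-R(z).$$
The function $D$ is nonnegative and piecewise linear, with slopes $g(s+1)/g(s)-1$. Hence it is concave. Also $g(s)\le D(R(s))$ for every integer $s$.

Let $\Lambda_t$ be the average of $F_t$ on $J$. Because of the convolution, $\Lambda$ is a mixture of translates of the distribution function of $g$. Jensen's inequality gives $\Lambda_{t+1}-\Lambda_t\le D(\Lambda_t)$. Put $\gamma=g(J)$ and $\eta=R(\min J)\in[0,1-\gamma]$, so that $R(z_t)=\eta+\gamma\Lambda_t$. Since $D$ is concave and nonnegative,
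$$R(z_{t+1})-R(z_t)\le\gamma D(\Lambda_t)\le D(\eta+\gamma\Lambda_t)=R(z_t+1)-R(z_t).$$
As $R$ is strictly increasing on $[c,d+1]$, we conclude that $z_{t+1}\le z_t+1$.
\end{proof}

\section{Acknowledgements}

This work started from \cite{Wil}, and the last section develops its idea of re-sorting antichains along one coordinate. Needle decompositions come from geometry \cite{LS,Kla}, and balanced flows are instances of Fujishige's lexicographically optimal bases \cite{Fuj}. The entropy of midpoints in the cube was studied by Ollivier and Villani \cite{OV}, and the theorem of Lehman and Ron \cite{LR} on disjoint chains is a combinatorial relative. Rapaport and Samson \cite{RS} relate entropic curvature to the Motzkin--Straus theorem. For uniform hypergraphs, the step $A\ge a+1$ is essentially the one in Chao and Yu's entropy proof of Lov\'asz's form of the Kruskal--Katona theorem \cite{CY}.

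\begin{thebibliography}{99}

\bibitem{Bjo} A. Bj\"orner, The unimodality conjecture for convex polytopes, \emph{Bull. Amer. Math. Soc.} 4 (1981).

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T. M. Liggett, Negative dependence and the geometry of polynomials, \emph{J. Amer. Math. Soc.} 22 (2009).

\bibitem{CY} T.-W. Chao and H.-H. H. Yu, Kruskal--Katona-type problems via the entropy method, \emph{J. Combin. Theory Ser. B} 169 (2024).

\bibitem{DF} D. E. Daykin and P. Frankl, Inequalities for subsets of a set and KLYM posets, \emph{SIAM J. Algebraic Discrete Methods} 4 (1983).

\bibitem{DG} R. P. Dilworth and C. Greene, A counterexample to the generalization of Sperner's theorem, \emph{J. Combin. Theory Ser. A} 10 (1971).

\bibitem{DHL} D. Duffus, D. Howard and I. Leader, The width of downsets, \emph{European J. Combin.} 79 (2019).

\bibitem{Fuj} S. Fujishige, Lexicographically optimal base of a polymatroid with respect to a weight vector, \emph{Math. Oper. Res.} 5 (1980).

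\bibitem{Har} L. H. Harper, The morphology of partially ordered sets, \emph{J. Combin. Theory Ser. A} 17 (1974).

\bibitem{KN} J. Kahn and M. Neiman, Negative correlation and log-concavity, \emph{Random Structures Algorithms} 37 (2010).

\bibitem{Kla} B. Klartag, Needle decompositions in Riemannian geometry, \emph{Mem. Amer. Math. Soc.} 249 (2017).

\bibitem{LR} E. Lehman and D. Ron, On disjoint chains of subsets, \emph{J. Combin. Theory Ser. A} 94 (2001).

\bibitem{LS} L. Lov\'asz and M. Simonovits, Random walks in a convex body and an improved volume algorithm, \emph{Random Structures Algorithms} 4 (1993).

\bibitem{MS} T. S. Motzkin and E. G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965).

\bibitem{OV} Y. Ollivier and C. Villani, A curved Brunn--Minkowski inequality on the discrete hypercube, \emph{SIAM J. Discrete Math.} 26 (2012).

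\bibitem{Pem} R. Pemantle, Towards a theory of negative dependence, \emph{J. Math. Phys.} 41 (2000).

\bibitem{RS} M. Rapaport and P.-M. Samson, Criteria for entropic curvature on graph spaces, preprint (2023).

\bibitem{Wil} K. K. Williams, Confirmation of the Daykin--Frankl Conjecture, arXiv:2609.03087 (2026).

\end{thebibliography}

\end{document}
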